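\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Nstat}{N^{(\mathrm{stat})}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent\emph{Step #1 (#2).}}

\title{Loglinear and rectified Hawkes processes:\\ undecidability of stability in dimension one}
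\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stability of univariate Hawkes processes with excitation and inhibition, for the exponential and for the rectified linear rate function. In both cases we show that no algorithm decides stability, even if the memory function is constant on finitely many unit bins and takes rational values. From a counter machine we compute such a memory function. If the machine halts, the process has a unique stationary version with exponential moments and converges to it exponentially fast in total variation. Otherwise its activity tends to infinity almost surely from every initial condition. Undecidability was known for multivariate rectified processes whose dimension grows with the machine. The main step is a locking argument: started from an arbitrary large configuration, a single process either loses half of its activity or falls into a pattern of bursts whose sizes iterate a prescribed piecewise linear map.
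\end{abstract}

\noindent\textbf{MSC2020:} Primary 60G55, 60G10; secondary 03D35, 60J05, 92C20.\\
\textbf{Keywords:} Hawkes process, loglinear Hawkes process, inhibition, stability, undecidability, spike response model.

\section{Introduction}\label{sec:introduction}
A Hawkes process is a random sequence of events in which each event changes the rate of the later ones. The linear model, where the rate can only be raised, is due to \cite{hawkes71}. The nonlinear model of \cite{bremaud96} also allows for inhibition. Our notation is close to that of \cite{bielecki25}.

Let $N$ be a simple point process on $\R$ with internal history $\{\F_t\}_{t\in\R}$. It is a \emph{univariate Hawkes process} with \emph{memory function} $h:(0,\infty)\to\R$ and \emph{rate function} $\phi$ if on $(0,\infty)$ it has the intensity
\begin{equation}\label{eq:dynamics}
\lambda(t)=\phi(X(t)),\qquad X(t):=\int_{(-\infty,t)}h(t-s)\,N(\d s).
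\end{equation}
The restriction of $N$ to $(-\infty,0]$, which is assumed to be locally finite, is its \emph{initial condition}. We consider the loglinear and the rectified linear case:
\[
\text{(E)}\quad \phi(x)=e^{\nu+\beta x},\ \ \nu\in\R,\ \beta>0,\qquad\qquad
\text{(R)}\quad \phi(x)=(\nu+x)^+,\ \ \nu>0 .
\]

The first question about such a model is whether it is stable. In case (R) with $h\geq0$, a stationary version with finite intensity exists exactly when $\int h<1$. No comparable answer is known when $h$ changes sign. For Lipschitz rate functions, \cite{bremaud96} gives the sufficient condition $\mathrm{Lip}(\phi)\int|h|<1$. In case (R) with compactly supported $h$, it is weakened to $\int h^+<1$ in \cite{costa20}. The search for a necessary and sufficient condition is described as open in \cite{costa24}, and \cite{costa23} solves, up to boundary cases, a discrete-time analogue with memory of length two. For case (E), \cite{bielecki25} proves stability and exponential moment bounds when the inhibition after an event outweighs the excitation that follows it. That paper also gives a necessary condition on $\int h$, which is far from the sufficient one.

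We prove that no computable criterion closes these gaps. In both cases, stability is undecidable for binwise constant memory functions with rational values (Theorem~\ref{thm:main}).

The closest earlier result is that of Baeumer and Kresin \cite{baeumer26}. They show that stationarity is undecidable for \emph{multivariate} rectified Hawkes processes with unit exponential kernels. The dimension grows with the encoded program, and they make no claim for any fixed dimension. We obtain dimension one, and we also treat the exponential rate function. The length of our memory function grows with the program, so neither theorem contains the other. Our overall plan is the same as theirs: halting gives stability, an infinite computation grows fast enough to outrun the noise, and an extra coordinate suppresses invalid states. Earlier undecidability theorems for stability concern constrained random walks \cite{gamarnik02} and piecewise affine maps \cite{blondel01}. Both \cite{baeumer26} and \cite{blondel01} use Hooper's theory of mortal machines \cite{hooper66}, which we replace by a binary counter. The storage of digits in a Cantor set follows \cite{siegelmann95}. The emulation of a network by one node with delays is known from \cite{appeltant11,stelzer21}, where an external signal marks the time slots. A Hawkes process has no such signal, and our main task is to make it produce its own from every initial condition.

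Section~\ref{sec:motivation} gives the background in neuroscience and the idea of the proof. Section~\ref{sec:main} states the main result, and Section~\ref{sec:maps} reduces it to a simulation theorem for piecewise linear maps. In Section~\ref{sec:construction} we construct the memory function, and in Section~\ref{sec:locking} we describe the paths of the resulting process. Section~\ref{sec:proofs} contains the proofs.

\section{Motivation}\label{sec:motivation}
Case (E) is the point process generalized linear model of a single neuron \cite{truccolo05,pillow08}. In \cite{truccolo05} the memory function is constant on short bins, and its values are estimated from a spike train. Fitted models can pass goodness-of-fit tests and still produce runaway activity when they are simulated. This has led to approximate stability diagnostics \cite{gerhard17,chen19}. One would like an exact test that takes the fitted coefficients as its input. Theorem~\ref{thm:main} shows that any test that always terminates must be wrong or inconclusive on some inputs.

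The proof lets one neuron play all the roles in a circuit. Time is divided into frames. Each frame starts with a burst of points, called the clock, and continues with one burst for each gate of the circuit. The gates are placed so that the lag between two bursts identifies the pair, and $h$ carries the weight of the connection at that lag. The clock excites the gates, the gates inhibit each other, and the last gate excites the next clock. At all lags that have no role, $h$ is very negative.

Three difficulties arise. First, an initial condition need not resemble a frame. We show that a large burst has a chain of large ancestors, that this chain must alternate between a clock and a last gate, and that it suppresses all activity that is out of phase. Second, bursts have a width and random timing, and these errors must not accumulate. A parabolic piece of $h$ sharpens the clock once in each frame. Third, the arithmetic has to be exact up to the noise, whatever the shape of the bursts. In case (E) this is achieved by saturation. In case (R) it is achieved by subtracting two bursts that have identical edges.

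\section{Definitions and main result}\label{sec:main}
\begin{definition}[Step memory function]
A \emph{step memory function} is a function $h=\sum_{k=1}^p\gamma_k1_{(k-1,k]}$ with $p\in\N$, $\gamma_1,\dots,\gamma_p\in\mathbb{Q}$ and $\gamma_1\leq0$.
\end{definition}

For such $h$ and every initial condition, the process exists, is unique in law and is nonexplosive. It can be built from a Poisson random measure $\cN$ with intensity 1 on $(0,\infty)\times[0,\infty)$, by keeping the times $t$ of those atoms $(t,z)$ for which $z\leq\lambda(t)$. For case (E), see \cite[Theorems 1 and 2, Remark 1]{bielecki25}. The same construction applies in case (R), since $\gamma_1\leq0$ bounds $\lambda$ on each unit interval in terms of the earlier points. The recent past $\Xi_t:=N(\cdot+t)|_{(-p,0]}$ is a homogeneous strong Markov process. A \emph{stationary version} is a stationary, locally finite point process that follows \eqref{eq:dynamics} on all of $\R$. We impose no moment condition on it.

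\begin{definition}[Strong stability and transience]
The dynamics \eqref{eq:dynamics} are \emph{strongly stable} if
\begin{enumerate}[label=(\roman*)]
\item there is a stationary version $\Nstat$, its law is unique, and $\E[e^{\theta\Nstat((0,1])}]<\infty$ for some $\theta>0$;
\item for every initial condition, the law of $N(\cdot+t)|_{(0,\infty)}$ converges in total variation to that of $\Nstat|_{(0,\infty)}$ as $t\to\infty$, and it does so exponentially fast if the initial condition is deterministic.
\end{enumerate}
They are \emph{transient} if $N((t-p,t])\to\infty$ a.s.\ for every initial condition.
\end{definition}

Transient dynamics have no stationary version.

A \emph{counter machine} has states $0,\dots,Q$ and two counters with values in $\N_0$. It starts in state 1 with both counters at zero, and it halts on reaching state 0. In any other state it tests which counters are zero. Depending on the state and on the outcome, it moves to a new state and changes each counter by $-1$, $0$ or $1$, never decreasing a counter that is zero. The set of machines that halt is recursively enumerable but not decidable \cite[Chapter 14]{minsky67}.

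\begin{theorem}[Halting and stability]\label{thm:main}
For each of the cases \textup{(E)} and \textup{(R)} there is an algorithm that turns a counter machine into a step memory function $h$ such that, for all admissible values of the parameters of $\phi$,
\begin{enumerate}[label=(\roman*)]
\item if the machine halts, the dynamics \eqref{eq:dynamics} are strongly stable;
\item if the machine does not halt, they are transient.
\end{enumerate}
\end{theorem}

\begin{corollary}[Undecidability]\label{cor:undecidable}
Fix a rate function of the form \textup{(E)} or \textup{(R)}. No algorithm decides, from the coefficients of a step memory function, whether a stationary version exists. The same holds for every property that follows from strong stability and is excluded by transience, such as stability in variation or the existence of a stationary version with finite intensity. The set of step memory functions without a stationary version is not recursively enumerable.
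\end{corollary}

\begin{remark}
In case (E) our memory functions are enveloped in the sense of \cite[Definition 2]{bielecki25}. Since $\beta$ is arbitrary, the problem remains undecidable among memory functions with $\sup|h|+\int|h|$ below any given positive bound. This is in contrast with Lipschitz rate functions, for which small memory functions are always stable.
\end{remark}

\begin{remark}
Our memory functions are very long and have very large negative values. The theorem says nothing about a fixed number of bins or about special parametric families. We also do not know whether the stable step memory functions form a recursively enumerable set.
\end{remark}

\section{Piecewise linear maps}\label{sec:maps}
We write $|\cdot|$ for the maximum norm. A \emph{ReLU map} is a map $F:\R^n\to\R^n$ whose coordinates are built from the coordinates of the argument by finitely many rational linear combinations and positive parts. Such a map is Lipschitz and positively homogeneous. Maxima and minima can be expressed in this way.

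\begin{definition}\label{def:maps}
A ReLU map $F$ is \emph{contracting} if $\sup_{|v|\leq1}|F^k(v)|\to0$ as $k\to\infty$. It is \emph{robustly expanding} if there are $v^*\in\R^n$, $\eps>0$ and $C<\infty$ such that every finite or infinite sequence with
\begin{equation}\label{eq:pseudo}
|v_0-v^*|\leq\eps,\qquad |v_{k+1}-F(v_k)|\leq\eps\,(9/5)^k,
\end{equation}
satisfies $2^k/C\leq|v_k|\leq C3^k$ for all $k$.
\end{definition}

The number $9/5$ lies between $\sqrt3$ and $2$. The permitted errors are therefore larger than Poisson fluctuations and smaller than the orbit.

\begin{proposition}\label{prop:machine}
There is an algorithm that turns a counter machine into a ReLU map on $\R^8$ which is contracting if the machine halts and robustly expanding if it does not.
\end{proposition}

\begin{theorem}[Simulation by a single process]\label{thm:simulation}
For each of the cases \textup{(E)} and \textup{(R)} there is an algorithm that turns a ReLU map $F$ into a step memory function $h$ such that, for all admissible values of the parameters of $\phi$,
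\begin{enumerate}[label=(\roman*)]
\item if $F$ is contracting, the dynamics \eqref{eq:dynamics} are strongly stable;
\item if $F$ is robustly expanding, they are transient.
\end{enumerate}
\end{theorem}

\section{Construction of the memory function}\label{sec:construction}
Fix a ReLU map $F$ on $\R^n$. We write it as a list of \emph{blocks}. Each block has an \emph{input} $\Lambda$ and is meant to return the value $\Lambda^+$. The list consists of the following, in this order:
\begin{itemize}
\item $2n$ input blocks, with inputs $\pm v_1,\dots,\pm v_n$;
\item one internal block for each positive part in the expression for $F$;
\item $2n$ output blocks, with inputs $\pm F_1(v),\dots,\pm F_n(v)$;
\item one last block, whose input is specified below.
\end{itemize}
The inputs of the internal and output blocks are written as linear forms in the values of earlier input and internal blocks.

Each block consists of three \emph{gates}: its complement gate, its long gate and its short gate, in this order. We number the gates $1,\dots,d$, so that $d\geq15$, and call gate $d$ the \emph{source}. The index $0$ is used for the \emph{clock}. Suppose that the gates have \emph{counts} $y_1,\dots,y_d$. The \emph{value} of a block is the count of its short gate in case (E), and the count of its long gate minus that of its short gate in case (R). The \emph{state} $v\in\R^n$ has as its $k$th coordinate the value of the output block for $F_k$ minus the value of that for $-F_k$. This is the vector that the input blocks read. Let $\Sigma$ be the sum of the counts of the long and short gates of all output blocks, so that $|v|\leq\Sigma$. The input of the last block is $\eps_0\Sigma$, where $\eps_0:=10^{-6}/n$.

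Every input is now a linear form in the counts of long and short gates of other blocks. Split it according to the signs of the coefficients as $\Lambda=\Lambda_+-\Lambda_-$. For a gate $i$ of this block, define rational weights $w_{ij}\geq0$ by
\begin{equation}\label{eq:weights}
\sum_j w_{ij}y_j=\begin{cases}\Lambda_+&\text{if $i$ is the complement gate},\\
y_{\mathrm{comp}}+\Lambda_-&\text{if $i$ is the long or the short gate},\end{cases}
\end{equation}
where $y_{\mathrm{comp}}$ is the count of the complement gate of the block. Let $w\geq1$ be an integer that bounds all sums $\sum_jw_{ij}$. Put
\begin{gather*}
s_0:=0,\qquad s_i:=10^{i+5}\ \ (1\leq i\leq d),\qquad P:=10^{d+6},\qquad p:=5P/2,\qquad D:=5000,\qquad b:=2000,\\
\Gamma:=4(102w)^d/\eps_0,\qquad H:=3600\,\Gamma,\qquad \kappa:=(4HP)^{-13},\qquad M:=(H+3)^{3P}.
\end{gather*}
Here $P$ is the length of a frame and $s_d=P/10$. Of $M$ we use only that
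\begin{equation}\label{eq:M}
M\geq10^9\,\Gamma\qquad\text{and}\qquad M\kappa\geq4H(H+3)^{2P}.
\end{equation}
Let $(\chi,\sigma):=(1,60)$ in case (E) and $(\chi,\sigma):=(0,45)$ in case (R), and define the staircase parabola
\[
g(u):=\Gamma(\sigma^2-\lceil u\rceil^2),\qquad u\in\R .
\]
In case (R) the complement gates are called \emph{linear}. All other gates, and all gates in case (E), are called \emph{rectifying}. Each gate $i$ has a window $W_i$ and a profile $\psi_i$ on it. A rectifying gate has $\psi_i=b$, with $W_i=(0,101]$ if it is a long gate and $W_i=(0,100]$ otherwise. A linear gate has $W_i=(-1100,1100]$ and $\psi_i=1_{(-1000,1000]}$.

A \emph{nominal lag} is a number $s_i-s_j+kP\in(0,p]$ with $0\leq i,j\leq d$ and $k\in\Z$. For distinct gates $i$ and $j$, let $\ell_{ij}$ be the nominal lag in $(0,P)$ that is congruent to $s_i-s_j$ modulo $P$. We define $h$ as follows.
\begin{enumerate}[label=(h\arabic*)]
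\item $h(u):=-\chi$ for $u\in(0,D]$.
\item $h(s_i+u):=\psi_i(u)$ for $u\in W_i$ and $1\leq i\leq d$.
\item $h(P-s_d+u):=g(u)$ for $u\in(-110,110]$.
\item For $u\in(-D,D]$, we set $h(\ell_{ij}+u):=-w_{ij}$ if $i$ is rectifying, and $h(\ell_{ij}+u):=-w_{ij}1_{(0,1]}(u)$ if $i$ is linear.
\item $h(\ell+u):=0$ for $u\in(-D,D]$ and every nominal lag $\ell$ other than the $s_i$, the $\ell_{ij}$ and $P-s_d$.
\item The remaining lags in $(0,p]$ are called \emph{forbidden}, and $h:=-M$ on them. Beyond $p$ we set $h:=0$.
\end{enumerate}

Let $e_1,\dots,e_d$ be the unit vectors of $\Z^d$, let $e_0:=0$, and put $s(\alpha):=\sum_i\alpha_is_i$. If $\alpha\neq\alpha'$ have entries in $[-4,4]$, then $s(\alpha)-s(\alpha')$ is a nonzero multiple of $10^6$ of modulus less than $P$. Hence the intervals in (h1)--(h5) are disjoint, and $h$ is a step memory function that can be computed from $F$. It satisfies $h\leq H$ everywhere, and $h\leq0$ outside $(1,P)$.

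We say that a real number has \emph{type} $\alpha$ if it lies within $10^5$ of $s(\alpha)+P\Z$. Among vectors with entries in $[-4,4]$ the type is unique. Whenever we add types below, the actual deviations sum to less than $10^5$. Put
\[
\cA:=\{e_i-e_j:0\leq i,j\leq d\},\qquad \cP:=\{e_1,\dots,e_d,-e_d\},
\]
\[
\cG:=\{e_0,\dots,e_d\},\qquad \cS:=\{e_d-e_j:1\leq j<d\}.
\]
A lag in $(0,p]$ that is not forbidden lies within $D$ of $s(\alpha)+P\Z$ for some $\alpha\in\cA$. A lag at which $h>0$ has its type in $\cP$.

\begin{lemma}[Types]\label{lem:types}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\in\cA$ and $\alpha-e_d\in\cA$, then $\alpha\in\cG\cup\cS$.
\item Let $\alpha,\alpha'\in\cG\cup\cS$ and $\alpha-\alpha'\in\cP$. Then either $(\alpha,\alpha')=(e_0,e_d)$, or $\alpha\in\{e_1,\dots,e_d\}$ and $\alpha'\in\{e_0\}\cup\cS$.
\item If $\alpha,\alpha'\in\cP$ and $\alpha+\alpha'\in\cA$, then exactly one of $\alpha,\alpha'$ is $-e_d$. Moreover, $e_i-2e_d\in\cA$ only for $i=d$.
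\end{enumerate}
\end{lemma}

By (a), a large clock burst and a large source burst confine all later points to the intended positions $\cG$ and to some spurious positions $\cS$. By (b), the spurious positions receive no excitation.

\section{Locking}\label{sec:locking}
From now on $h$ is the memory function of Section~\ref{sec:construction}. We define the \emph{activity} and the \emph{excitation} by
\[
A(t):=N((t-P,t]),\qquad E(t):=\int_{(-\infty,t)}h^+(t-s)\,N(\d s).
\]
Then $X(t)\leq E(t)\leq H\,N((t-P,t-1))$. The following property of a path is all that we need to know about the noise.

\begin{definition}[Regularity]
Let $\xi\geq1$. A locally finite simple point configuration $N$ is \emph{$\xi$-regular} on an interval $I$ if the following hold.
\begin{enumerate}[label=(N\arabic*)]
\item $X(t)\geq-\xi$ at every point $t\in I$ of $N$.
\item In case (E), every closed subinterval of $I$ of length 1 contains a time $t$ with $X(t)\leq\xi$. In case (R), $|N(J)-\int_JX(t)^+\,\d t|\leq\xi$ for every subinterval $J$ of $I$.
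\end{enumerate}
\end{definition}

\begin{lemma}[Growth]\label{lem:growth}
If $N$ is $\xi$-regular on $(t,t+k]$, where $k\in\N$, then
\begin{align}
N((t,t+1])&\leq\max_{(t,t+1]}E+2\xi,\label{eq:bin}\\
N((t-P,t+k])&\leq(H+3)^k(A(t)+\xi).\label{eq:growth}
\end{align}
In case \textup{(E)} only \textup{(N1)} is needed.
\end{lemma}

\begin{lemma}[Regularity is likely]\label{lem:likely}
For every $T\in\N$ there is a constant $C=C(h,\phi,T)$ such that the Hawkes process satisfies, for every deterministic initial condition and every $K\geq\max\{A(0),1\}$,
\begin{enumerate}[label=(\alph*)]
\item $\E[e^{\theta N((0,T])}]\leq Ce^{C\theta K}$ for $0\leq\theta\leq1/C$;
\item $\P(N\text{ is not $\xi$-regular on }(0,T])\leq Ce^{-\xi^2/(CK)}$ for $\sqrt K\leq\xi\leq K$.
\end{enumerate}
\end{lemma}

The rest of this section is deterministic. The \emph{frame} with origin $c\in\R$ is the interval $(c-3P/4,c+P/4]$. Its \emph{slots} are
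\[
J_0(c):=[c-400,c+400],\qquad J_i(c):=c+s_i+W_i+[0,1],\quad 1\leq i\leq d .
\]
The counts $y_i:=N(J_i(c))$ determine a state $v(c)$ and a number $\Sigma(c)$ as in Section~\ref{sec:construction}. We write $m(c):=N(J_d(c))$ for the count of the source. A \emph{stray} of the frame is a point within $10^4$ of $c+s(\alpha)$ for some $\alpha\in\cS$.

\begin{definition}[Locked configuration, primed frame]
The configuration $N$ is \emph{$\xi$-locked at $(c',c)$} if $|c-c'-P|\leq300$ and the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item Every point in $(c'-3P/4,c+P/4]$ lies in a slot, or is a stray, of one of the frames $c'$ and $c$. Each of these frames has at most $10^5d\,\xi$ strays.
\item $N(J_d(c'))\geq\kappa A(c+P/4)$ and $N(J_0(c))\geq\kappa A(c+P/4)$.
\end{enumerate}
The frame $c$ is \emph{primed} if $m(c)\geq\max\{1,\eps_0\Sigma(c)/2\}$ and, in case (R), the points in $J_d(c)$ have empirical variance at most $1600$.
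\end{definition}

The next lemma makes no assumption on the shape of the initial condition.

\begin{lemma}[Locking]\label{lem:locking}
There is $T_1=T_1(h)\in\N$ with the following property. Let $A(0)=K$ and $1\leq\xi\leq\kappa K$. If $N$ is $\xi$-regular on $(0,T_1]$ and $A(T_1)\geq K/2$, then $N$ is $\xi$-locked at some pair $(c',c)$ with $0<c\leq T_1$.
\end{lemma}

Given $c$, let $c^+$ be the lower median of the points in $c+P+[-5400,5400]$. If there are none, let $c^+:=c+P$.

\begin{lemma}[One frame]\label{lem:frame}
There is a constant $C_*=C_*(h)\geq1$ with the following property. Let $N$ be $\xi$-locked at $(c',c)$ and $\xi$-regular on $(c+P/4,c+3P/2]$, and let $A(c+P/4)\geq\xi$. If the frame $c$ is primed and $m(c)\geq C_*\xi$, then $A(c+5P/4)\geq m(c)$. Whenever $A(c+5P/4)\geq C_*\xi$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item $N$ is $\xi$-locked at $(c,c^+)$, and $A(c^++P/4)\leq C_*m(c)$.
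\item If $m(c^+)\geq C_*\xi$, then the frame $c^+$ is primed.
\item If the frame $c$ is primed, then
\[
|v(c^+)-F(v(c))|\leq C_*\xi,\qquad |v(c^+)|\leq C_*(m(c^+)+\xi),\qquad m(c^+)\leq C_*(|v(c^+)|+\xi).
\]
\end{enumerate}
\end{lemma}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:machine}]
We restart the machine again and again. A binary counter allots running times that are unbounded but have a bounded average. Restarts increase the scale, and steps of the machine decrease it.

\step{1}{a piecewise affine system}
Put $\eta:=1/20$, $\pi_k(y):=(y+2k)/5$, $I:=[-1/4,5/4]$ and $I_k:=\pi_k(I)$ for $k=0,1,2$. The intervals $I_k$ are disjoint subsets of $I$, and $I_k$ is the closed $\eta$-neighborhood of $\pi_k([0,1])$. A counter with content $j$ is stored as $5^{-j}$, which lies in $I_2$ if $j=0$ and in $I_0$ otherwise.

We consider points $z=(q,a_1,a_2,x,y,\varsigma,f)\in\R^7$. For $q_0\in\{1,\dots,Q\}$, $k_1,k_2\in\{0,2\}$ and $k\in\{0,1,2\}$, define a box by
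\[
|q-q_0|\leq\eta,\quad a_1\in I_{k_1},\quad a_2\in I_{k_2},\quad y\in I_k,\quad x,\varsigma\in[-\eta,1+\eta],\quad |f|\leq\eta .
\]
These boxes are disjoint. On each of them we define an affine map $\Phi$, which sets $f$ to $0$, and a weight $\omega$.
\begin{itemize}
\item If $k=1$, then $\Phi$ is a \emph{step} and $\omega:=1/2$. It follows the instruction of the machine for the state $q_0$ and the test results given by $k_1,k_2$. Thus it sets $q$ to the next state and multiplies each $a_j$ by $5$, $1$ or $1/5$. It maps $(x,y,\varsigma)$ to $(x,5y-2,\varsigma/5)$.
\item If $k\in\{0,2\}$, then $\Phi$ is a \emph{restart} and $\omega:=8$. It sets $q,a_1,a_2,\varsigma$ to $1$ and both $x$ and $y$ to $x'$, where $x':=x-\frac12+\frac9{10}\varsigma$ if $k=0$ and $x':=\frac35\varsigma$ if $k=2$.
\end{itemize}
A \emph{round} is a piece of orbit that starts with $q=a_1=a_2=\varsigma=1$ and $y=x$ and ends with the first restart. Its steps simulate the machine from its initial configuration. If a round has $j$ steps, then $x=\pi_1^j\pi_k(x^*)$ for some $x^*\in I$ and $k\in\{0,2\}$, and $\varsigma=5^{-j}$ just before the restart. Since $\pi_1^j(u)=\frac12+5^{-j}(u-\frac12)$, we obtain
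\begin{equation}\label{eq:increment}
x'=\pi_0^j\pi_1(x^*)\quad\text{if }k=0,\qquad x'=\pi_0^j\pi_1(1)\quad\text{if }k=2 .
\end{equation}
Attach to each real number $x$ a sequence of binary digits, least significant first. If $x\in I_k$ with $k\in\{0,1\}$, the sequence is $k$ followed by the sequence of $\pi_k^{-1}(x)$. Otherwise it consists of zeros. By \eqref{eq:increment}, a round with $j$ steps replaces the prefix $1^j0$ by $0^j1$ and keeps the other digits. In other words, it adds one.

\step{2}{a homogeneous extension}
Write $v=(r,\zeta)\in\R\times\R^7$. For a box $\cB=\prod_i[\underline z_i,\overline z_i]$ put
\[
\Delta_\cB(v):=\Bigl(\min_i\min\{\zeta_i-\underline z_ir,\ \overline z_ir-\zeta_i\}\Bigr)^+,\qquad\Delta:=\sum_\cB\Delta_\cB .
\]
Then $\Delta_\cB(v)>0$ exactly when $r>0$ and $\zeta/r$ lies in the interior of $\cB$. Let $G_\cB$ be the linear map that equals $\omega r(1,\Phi(\zeta/r))$ on the cone over $\cB$. Choose an integer $L$ such that $|G_\cB(v)|\leq L\eta r/4$ on this cone, for all $\cB$. The $f$-coordinate of $F(v)$ is $32(\eta r/2-\Delta(v))^+$. Every other coordinate is
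\[
F_i(v):=\sum_\cB\max\bigl\{-L\Delta_\cB(v),\ \min\{G_{\cB,i}(v),\,L\Delta_\cB(v)\}\bigr\}.
\]
This defines a ReLU map.

Call $v$ \emph{good} if $r>0$ and $\Delta(v)\geq\eta r/4$. If $v$ is good, then $F(v)=\omega r(1,\Phi(\zeta/r))$ except possibly in the $f$-coordinate. If moreover $\Delta(v)\geq\eta r/2$, the identity holds in all coordinates.

If $v$ is not good, then $F^3(v)=0$. Indeed, $F(v)=0$ if $r\leq0$. Otherwise the $r$-coordinate of $F(v)$ lies in $[0,8r]$, and its $f$-coordinate exceeds $8\eta r$. Hence $\Delta(F(v))=0$, so the $r$-coordinate of $F^2(v)$ is zero.

\step{3}{the machine halts}
Suppose that it halts after $T_0$ steps. No box contains a point with $q=0$, so every completed round has fewer than $T_0$ steps. Each completed round therefore increases the number formed by the first $T_0$ digits of $x$ by one, without overflow. Hence an orbit that stays in the boxes has at most $2^{T_0}$ restarts. This argument does not involve the coordinate $f$.

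If $F^{k+3}(v)\neq0$, then $v,\dots,F^k(v)$ are good, and the $r$-coordinate of $F^k(v)$ is at most $16^{2^{T_0}}2^{-k}|v|$. The norm of a good vector is at most a constant times its $r$-coordinate. Thus $|F^{k+3}(v)|\leq C2^{-k}|v|$ for all $v$ and $k$, and $F$ is contracting.

\step{4}{the machine does not halt}
Let $z_0^*:=(1,1,1,1,1,1,0)$, $v^*:=(1,z_0^*)$ and $z_k^*:=\Phi^k(z_0^*)$. Along this orbit $x$ and $y$ are images of $1=\pi_2(1)$ under compositions of $\pi_0$ and $\pi_1$. So each $z_k^*$ lies in a box, at distance at least $\eta$ from its complement. At the start of round $l$ the digits of $x$ represent $l-1$. The number of steps in round $l$ is therefore the exponent of $2$ in $l$, and the round ends with a restart of the kind $k=2$ exactly when $l$ is a power of $2$.

The first $l$ rounds contain $l-\mathrm{s}(l)$ steps, where the binary digit sum $\mathrm{s}(l)$ lies between $1$ and $\log_2(l+1)$. Hence, if the first $k$ transitions consist of $R_k$ restarts and $S_k$ steps, then $0\leq R_k-S_k\leq\log_2(k+1)$. The product of their weights is $r_k^*=2^k4^{R_k-S_k}$, so that
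\[
2^k\leq r_k^*\leq 2^k(k+1)^2 .
\]

Let $v_k=(r_k,r_kz_k)$ satisfy \eqref{eq:pseudo}. We show by induction that, for small $\eps$,
\begin{equation}\label{eq:shadow}
r_k/r_k^*\in[1/2,2]\qquad\text{and}\qquad|z_k-z_k^*|\leq\eta/2 .
\end{equation}
This is clear for $k=0$. If it holds up to $k$, then Step 2 gives, for $j\leq k$,
\[
r_{j+1}=\omega_jr_j\bigl(1+O(\eps\,0.9^j)\bigr),\qquad z_{j+1}=\Phi(z_j)+O(\eps\,0.9^j),
\]
with the same affine maps and weights as for $z_j^*$. The first part of \eqref{eq:shadow} for $k+1$ follows by summation.

For the second part, let time $k+1$ belong to round $l$, where $2^i<l\leq2^{i+1}$. Round $2^i$ starts no earlier than time $2^i-1$. The perturbations made from its start onwards therefore sum to $O(\eps\,0.9^{2^i})$. The coordinates $q$ and $f$ are set to constants at every transition. The coordinate $\varsigma$ contracts during steps and is reset at each restart. At the end of round $2^i$ the new $x$ depends on $\varsigma$ alone, and afterwards each perturbation of $x$ or $\varsigma$ enters $x$ at most once. So the errors in $q,f,\varsigma,x$ are $O(\eps\,0.9^{2^i})$. At the start of round $l$ the same bound holds for $y,a_1,a_2$. Their errors are multiplied by at most $5$ in each of at most $i+1$ steps. Altogether
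\[
|z_{k+1}-z_{k+1}^*|=O(\eps\,5^i\,0.9^{2^i})=O(\eps)
\]
uniformly in $i$. This proves \eqref{eq:shadow}, and hence $F$ is robustly expanding.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:types}]
A nonzero element of $\cA$ has at most one negative entry and at most one positive entry, and these have modulus $1$. This gives (c).

For (a), let $\alpha=e_i-e_j$ with $i\neq j$. If $j\neq0$ and $i\neq d$, then $\alpha-e_d$ has two negative entries or an entry $-2$. So $j=0$ or $i=d$, as claimed.

For (b), note that $e_1,\dots,e_d$ have coordinate sum $1$, while $e_0$ and the elements of $\cS$ have coordinate sum $0$. If $\alpha-\alpha'=e_i$, this gives the second alternative. If $\alpha-\alpha'=-e_d$, then $\alpha'=e_k$ with $k\geq1$ and $\alpha=e_k-e_d\in\{e_0\}\cup\cS$, which forces $k=d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
In case (R), inequality \eqref{eq:bin} follows from (N2) and $X^+\leq E$. In case (E), let $t'$ be the last point in $(t,t+1]$, if there is one. By (N1) and (h1),
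\[
-\xi\leq X(t')\leq E(t')-\bigl(N((t,t+1])-1\bigr),
\]
which gives \eqref{eq:bin}. With $Z_j:=N((t-P,t+j])$ we obtain $Z_{j+1}\leq(1+H)Z_j+2\xi$. Hence $Z_{j+1}+\xi\leq(H+3)(Z_j+\xi)$, and \eqref{eq:growth} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:likely}]
In (b) we may assume that $K$ is large, by increasing $C$.

\step{1}{case \textup{(E)}}
Let $x\geq1$. A point $t\in(0,T]$ with $X(t)<-x$ comes from an atom of $\cN$ in $(0,T]\times[0,e^{\nu-\beta x}]$. So (N1) holds with $x$ in place of $\xi$ outside an event of probability $Te^{\nu-\beta x}$. Outside this event, $N((0,T])\leq(H+3)^T(K+x)$ by Lemma~\ref{lem:growth}. This proves (a).

Now take $x=\xi$, and suppose that (N1) holds while (N2) fails. Then $X>\xi$ throughout one of the $2T$ intervals $J=(j/2,(j+1)/2]$, and so
\[
\cN(J\times[0,e^{\nu+\beta\xi}])\leq N(J)\leq2(H+3)^TK .
\]
The left-hand side is a Poisson variable with mean $\mu=e^{\nu+\beta\xi}/2$. Since $\xi\geq\sqrt K$, we have $\mu\geq4(H+3)^TK$ for large $K$. Such a variable is at most $\mu/2$ with probability at most $e^{-\mu/8}$. As $\xi^2/K\leq\xi\leq K$, this proves (b).

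\step{2}{case \textup{(R)}}
Let $Z_j:=N((-P,j])$. Given $\F_j$, the number of points in $(j,j+1]$ is dominated by a Poisson variable with mean $\nu+HZ_j$. Hence $\E[e^{\theta Z_{j+1}}\mid\F_j]\leq e^{C\theta(Z_j+1)}$ for $0\leq\theta\leq1$. Iterating $T$ times gives (a).

By (a) and Markov's inequality, $\int_0^T\lambda\leq C'K$ outside an event of probability $C'e^{-K/C'}$, for some $C'$. Bernstein's inequality for counting processes \cite[Lemma 2.1]{geer95} states that
\[
\P\Bigl(\sup_{t\leq T}\Bigl|N((0,t])-\int_0^t\lambda\Bigr|\geq x,\ \int_0^T\lambda\leq u\Bigr)\leq2\exp\Bigl\{-\frac{x^2}{2(x+u)}\Bigr\}.
\]
Take $x=\xi/4$ and $u=C'K$. Since $|\lambda-X^+|\leq\nu$, this gives (N2) with the required probability. Condition (N1) holds almost surely once $\xi\geq\nu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:locking}]
Write $N_k:=N((k-1,k])$ and $L:=14P$.

\step{1}{a dominant bin}
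Let $k_0$ maximize $2^{k/L}N_k$ over $1\leq k\leq T_1$, and put $U:=N_{k_0}$. Some $k\in(T_1-P,T_1]$ has $N_k\geq K/(2P)$. Hence $U\geq K/(4P)$, and the maximum is at least $2^{(T_1-P)/L}K/(2P)$. For $k\leq L$, on the other hand, \eqref{eq:growth} gives $2^{k/L}N_k\leq4(H+3)^LK$. So $k_0>L$ if $T_1$ is large enough. By maximality, $N_k\leq2U$ for $k_0-L<k\leq k_0$. Therefore
\begin{equation}\label{eq:excitation}
E(t)\leq4HPU,\qquad k_0-13P<t\leq k_0 .
\end{equation}

\step{2}{a chain of ancestors}
If $N_k\geq4\xi$, then by \eqref{eq:bin} the bin $k$ contains a time $t$ with $E(t)\geq N_k/2$. So there is an earlier bin $k'$ with $N_{k'}\geq N_k/(4HP)$ that contains a point $s$ with $h(t-s)>0$. Since
\[
(4HP)^{-12}U=4HP\kappa U\geq H\kappa K\geq4\xi,
\]
we can do this twelve times. We obtain bins $k_0>k_1>\dots>k_{12}\geq k_0-12P$ with $N_{k_j}\geq4HP\kappa U$. Each difference $k_j-k_{j+1}$ is within $1$ of a lag at which $h>0$, and thus has a type $\alpha_j\in\cP$. These bins have the following property.
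\begin{itemize}
\item[($*$)] If $t$ is a point of $N$ with $k_j<t\leq\min\{k_j+p-1,k_0\}$, then bin $k_j$ contains a point $s$ such that the lag $t-s$ is not forbidden.
\end{itemize}
Indeed, otherwise \eqref{eq:excitation} and \eqref{eq:M} would give $X(t)\leq4HPU(1-M\kappa)<-\xi$, in contradiction with (N1).

\step{3}{the chain alternates}
Apply ($*$) to a point of bin $k_j$ and to the bin $k_{j+2}$. This gives $\alpha_j+\alpha_{j+1}\in\cA$. By Lemma~\ref{lem:types}(c), exactly one of any two consecutive types is $-e_d$. Three consecutive differences then sum to less than $2P$, so ($*$) also gives $\alpha_{j-1}+\alpha_j+\alpha_{j+1}\in\cA$. By Lemma~\ref{lem:types}(c) again, $\alpha_1,\dots,\alpha_{10}$ alternate between $e_d$ and $-e_d$.

Thus the chain contains five \emph{clock bins} $(c_j,c_j+1]$, where $c_1<\dots<c_5$, and between $c_j$ and $c_{j+1}$ it contains a \emph{source bin} near $c_j+s_d$. The positive parts of (h2) and (h3) show that $|c_{j+1}-c_j-P|\leq162$.

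\step{4}{location of all points}
Let $j\in\{1,2,3\}$, and let $t\in(c_j+P/4,c_j+3P/2]$ be a point. Apply ($*$) to the $j$th clock bin and to the $j$th source bin. By Lemma~\ref{lem:types}(a), $t$ lies within $D+1$ of $c_j+P+s(\alpha)$ for some $\alpha\in\cG\cup\cS$. This covers all points of the frames $c_2,c_3,c_4$ and all points between them. There are three cases.

If $\alpha=e_i$ with $i\geq1$, apply ($*$) to the clock bin $c_{j+1}$. The only lags near $s_i$ that are not forbidden are those in $s_i+W_i$. Hence $t\in J_i(c_{j+1})$.

If $\alpha=e_0$, then ($*$) for the $j$th source bin and (h3) confine $t$ to a fixed interval of length $221$. This interval contains the points of the clock bin $c_{j+1}$. Hence $t\in J_0(c_{j+1})$.

If $\alpha\in\cS$, then $t$ is a stray of the frame $c_{j+1}$. For $j\in\{2,3\}$, Lemma~\ref{lem:types}(b) shows that $E=0$ within $10^4$ of $c_j+P+s(\alpha)$. By \eqref{eq:bin} there are at most $10^5\xi$ strays of this type in that frame.

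This proves (L1) for $(c',c):=(c_3,c_4)$. The slots $J_d(c_3)$ and $J_0(c_4)$ each contain all points of a bin of the chain, so each has at least $4HP\kappa U$ points. As $A(c_4+P/4)\leq2PU$, condition (L2) holds as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
The constants in $O(\xi)$ depend only on $h$, and $C_*$ is chosen last. Put $m:=m(c)$ and $A_0:=A(c+P/4)$.

\step{1}{coarse location}
Let $t\in(c+P/4,c+3P/2]$ be a point. By \eqref{eq:growth} and $\xi\leq A_0$, we have $E(t)\leq2H(H+3)^{2P}A_0$. The slots $J_d(c')$ and $J_0(c)$ both lie in $[t-p,t)$. If all points of one of them were at forbidden lags from $t$, then (L2) and \eqref{eq:M} would give $X(t)\leq E(t)-M\kappa A_0<-\xi$. This is excluded by (N1). By Lemma~\ref{lem:types}(a), $t$ therefore lies in one of the zones
\[
Z_\alpha:=c+P+s(\alpha)+[-5400,5400],\qquad\alpha\in\cG\cup\cS .
\]

We now use Lemma~\ref{lem:types}(b) and \eqref{eq:bin}. A zone with $\alpha\in\cS$ receives no excitation, so it contains at most $10^5\xi$ points. We refer to these as strays too. The zone $Z_0$ is excited only by the points in $J_d(c)$. A zone $Z_{e_i}$ with $i\geq1$ is excited only by the points in $Z_0$ and by strays. Put $B:=N(Z_0)$. Since $P=10^{d+6}$ and $d\geq15$, we obtain
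\begin{equation}\label{eq:coarse}
B\leq HP(m+\xi),\qquad A(c+5P/4)=N\Bigl(\bigcup_\alpha Z_\alpha\Bigr)\leq HP(B+\xi).
\end{equation}
Strays contribute $O(\xi)$ to $X$ at every time. Points before $c'-3P/4$ contribute nothing in the zones, as their lags exceed $p$.

\step{2}{the clock}
Assume that $m/\xi$ is larger than a suitable constant. Let $\bar s$ and $V$ be the empirical mean and variance of the points in $J_d(c)$. For $t\in Z_0$ put $u:=t-(P-s_d)-\bar s$ and
\[
Y(t):=\int_{J_d(c)}g(t-(P-s_d)-s)\,N(\d s)=\Gamma m\,(\sigma^2-R(t)^2),
\]
where $R(t)$ is the root mean square of $\lceil t-(P-s_d)-s\rceil$ over the points $s\in J_d(c)$. By Minkowski's inequality,
\begin{equation}\label{eq:rms}
\bigl|R(t)-\sqrt{u^2+V}\bigr|\leq1 .
\end{equation}
By \eqref{eq:M} we have $h(P-s_d+x)\leq g(x)$ for $|x|\leq10^4$. The other slots contribute at most zero, and so
\begin{equation}\label{eq:clock}
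X(t)\leq Y(t)-\chi N(Z_0\cap(-\infty,t))+O(\xi),\qquad t\in Z_0 .
\end{equation}
If $|u|\geq\sigma+2$, then $Y(t)\leq-\Gamma m$ by \eqref{eq:rms}, and hence $X(t)<-\xi$. So all points in $Z_0$ have $|u|<\sigma+2$.

For $|u|\leq1/2$ there is equality in \eqref{eq:clock}, up to $O(\xi)$. Indeed, the points of $J_d(c)$ are then at lags covered by (h3), the earlier points of $Z_0$ at lags covered by (h1), and the points of all other slots at lags covered by (h5). For these $u$ we have $R(t)\leq R_0:=\sqrt{V+1/4}+1$.

In case (E), $V\leq101^2/4$ and so $R_0\leq52$. By (N2) there is a time $t_*$ with $|u|\leq1/2$ and $X(t_*)\leq\xi$. Thus
\[
N(Z_0\cap(-\infty,t_*))\geq\Gamma m(60^2-R_0^2)-O(\xi)\geq\Gamma m .
\]
For $u\geq20$, inequality \eqref{eq:rms} gives $R(t)\geq\sqrt{400+V}-1\geq R_0+1$. The last display and \eqref{eq:clock} then give $X(t)\leq-\Gamma m+O(\xi)<-\xi$. So all points in $Z_0$ have $-62<u<20$.

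In case (R), all points in $Z_0$ have $|u|<47$. If the frame $c$ is primed, then $R_0\leq42$. Applying (N2) to the interval $|u|\leq1/2$ gives $B\geq\Gamma m(45^2-42^2)-O(\xi)\geq\Gamma m$.

In both cases we have shown the following.
\begin{equation}\label{eq:sharp}
\parbox{0.85\textwidth}{The points in $Z_0$ lie in an interval $[a,a+94]$, and $|c^+-c-P|\leq300$. If the frame $c$ is primed, then $B\geq\Gamma m$.}
\end{equation}
This proves the first assertion of the lemma.

From now on assume that $A(c+5P/4)\geq C_*\xi$. By \eqref{eq:coarse}, the ratios $B/\xi$ and $m/\xi$ are as large as we wish if $C_*$ is large. In particular \eqref{eq:sharp} holds.

\step{3}{proof of \textup{(i)}}
Let $i\geq1$, and let $t\in Z_{e_i}$ with $t-c^+-s_i\notin W_i$. Since $W_i$ is an interval and $c^+$ is a median, at least $B/2$ points of $Z_0$ are at forbidden lags from $t$. Thus $X(t)\leq bB-MB/2+O(\xi)<-\xi$. Hence all points of $Z_{e_i}$ lie in $J_i(c^+)$. Together with Steps 1 and 2, this gives (L1) at $(c,c^+)$. By \eqref{eq:coarse},
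\[
A(c^++P/4)\leq2HPB\leq(2HP)^2m,
\]
which gives (L2) and the bound in (i).

\step{4}{the gates}
Let $i\geq1$ and $t\in J_i(c^+)$. The lag from a point in a slot of one of the frames $c',c,c^+$ to $t$ differs from the corresponding number $s_i-s_j+kP$ by at most $2\cdot1101+600<D$. Therefore
\begin{equation}\label{eq:gate}
X(t)=G_i(t)-I_i(t)-\chi N(J_i(c^+)\cap(-\infty,t))+O(\xi),
\end{equation}
where $G_i(t):=\int_{Z_0}h(t-s)\,N(\d s)$ and $I_i(t)$ is the inhibition described by (h4). The latter involves gate $j$ of the frame $c^+$ if $j<i$, and gate $j$ of the frame $c$ if $j>i$. Let $y_j$ denote the corresponding counts, let $y_i:=N(J_i(c^+))$, and put $I:=\sum_jw_{ij}y_j$.

Let $i$ be rectifying, with $W_i=(0,l]$, and put $x:=t-s_i$. Then $I_i(t)=I$ and
\[
G_i(t)=(b+M)\,N(Z_0\cap[x-l,x))-MB .
\]
By \eqref{eq:sharp}, this expression is a nondecreasing function of $x$ for $x\leq a+l$, and a nonincreasing function of $x-l$ for $x>a+94$. Neither function depends on $l$. On the plateau $a+94<x\leq a+l$, which has length at least $6$, it equals $bB$. It is negative unless $x\in c^++W_i$.

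In case (E), apply (N1) at the last point of the slot and (N2) on the plateau. With \eqref{eq:gate} this gives
\begin{equation}\label{eq:gateE}
y_i=(bB-I)^++O(\xi).
\end{equation}
In case (R), condition (N2) and \eqref{eq:gate} give
\begin{equation}\label{eq:gateR}
N(J)=\int_J(G_i(t)-I)^+\,\d t+O(\xi)\quad\text{for all intervals }J\subseteq J_i(c^+).
\end{equation}
The long and the short gate of a block have the same $I$. Their functions $G_i$ differ, up to a translation, only by one unit of plateau. Hence in case (R)
\begin{equation}\label{eq:difference}
y_{\mathrm{long}}-y_{\mathrm{short}}=(bB-I)^++O(\xi).
\end{equation}
In both cases, every rectifying gate satisfies
\begin{equation}\label{eq:size}
(bB-I)^+-O(\xi)\leq y_i\leq102\,(bB-I)^++O(\xi).
\end{equation}

Now let $i$ be linear. If some point of $Z_0$ is at a forbidden lag from $t$, then by \eqref{eq:sharp} none is at a lag where $\psi_i=1$. So $G_i(t)^+=N(Z_0\cap[x-1000,x+1000))$. This function has integral $bB$ over $J_i(c^+)$, and $G_i(t)=B$ for $|x-c^+|\leq900$. The gate is inhibited only by rectifying gates. So $I_i(t)$ vanishes unless $|x-c^+|\leq403$, it is at most $I$, and its integral is $I$. If $I\leq B$, then (N2) gives
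\begin{equation}\label{eq:linear}
y_i=bB-I+O(\xi).
\end{equation}

\step{5}{the blocks}
Consider a block with input $\Lambda=\Lambda_+-\Lambda_-$, evaluated at the actual counts, and suppose that $\Lambda_+\leq B$. By \eqref{eq:weights} and either \eqref{eq:gateE} or \eqref{eq:linear}, its complement gate has the count $bB-\Lambda_++O(\xi)$. For its other two gates we therefore have $bB-I=\Lambda+O(\xi)$. By \eqref{eq:gateE}, \eqref{eq:difference} and \eqref{eq:size},
\begin{equation}\label{eq:block}
\text{value}=\Lambda^++O(\xi),\qquad\Lambda^+-O(\xi)\leq y_{\mathrm{long}},\,y_{\mathrm{short}}\leq102\,\Lambda^++O(\xi).
\end{equation}

By \eqref{eq:size} we always have $\Sigma(c^+)\leq4n\cdot103\,bB$, and so $\eps_0\Sigma(c^+)\leq B$. Hence \eqref{eq:block} applies to the last block, and
\begin{equation}\label{eq:source}
\eps_0\Sigma(c^+)-O(\xi)\leq m(c^+)\leq102\,\eps_0\Sigma(c^+)+O(\xi).
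\end{equation}
If $m(c^+)\geq C_*\xi$, it follows that $m(c^+)\geq\eps_0\Sigma(c^+)/2$.

In case (R) we also need the variance. The measure $(G_d(t)-I)^+\,\d t$ is a mixture of uniform laws on level sets of $G_d$. These level sets are subintervals of an interval of length $100$, and they have a point in common. Their midpoints therefore range over an interval of length at most $50$. The normalized measure thus has variance at most $100^2/12+50^2/4<1500$. By \eqref{eq:gateR} and integration by parts, the empirical variance of the points in $J_d(c^+)$ is at most $1500+O(\xi/m(c^+))$. This is at most $1600$ if $m(c^+)\geq C_*\xi$, and (ii) is proved.

Finally, let the frame $c$ be primed. By \eqref{eq:sharp},
\[
B\geq\Gamma\eps_0\Sigma(c)/2=2(102w)^d\,\Sigma(c).
\]
We go through the input, internal and output blocks in order. By induction and \eqref{eq:block}, the $l$th of them has
\[
\Lambda_+\leq w(102w)^{l-1}\Sigma(c)+O(\xi)\leq B/2+O(\xi)\leq B,
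\]
and its long and short gates have counts at most $(102w)^l\Sigma(c)+O(\xi)$. So \eqref{eq:block} holds for all these blocks. The input blocks read $v(c)$, and hence the output blocks have the values $(\pm F_k(v(c)))^++O(\xi)$. This gives $v(c^+)=F(v(c))+O(\xi)$ and
\[
|v(c^+)|\leq\Sigma(c^+)\leq204\,n\,|v(c^+)|+O(\xi).
\]
Together with \eqref{eq:source}, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}(i)]
Let $F$ be contracting.

\step{1}{regular paths lose activity}
We claim that there are $T\in\N$ and $\eps\in(0,1)$ with the following property. If $A(0)=K$ and $\xi:=\eps K\geq1$, and if $N$ is $\xi$-regular on $(0,T]$, then $A(k)\leq K/2$ for some integer $k\in[1,T]$.

Suppose that $A(k)>K/2$ for all these $k$. Put $\delta:=1/(4(H+3))$. For $\eps\leq\delta$, inequality \eqref{eq:growth} over one unit of time shows that $A(t)\geq\delta K$ for all real $t\in[0,T-1]$. Let $\eps\leq\min\{\kappa,\delta/C_*^2\}$ and $T\geq T_1$. By Lemma~\ref{lem:locking}, $N$ is $\xi$-locked at a pair $(c_{-1},c_0)$ with $0<c_0\leq T_1$. Put $c_{k+1}:=c_k^+$. As long as the times involved are less than $T-1$, Lemma~\ref{lem:frame} applies to each pair $(c_{k-1},c_k)$. Its part (i) gives
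\begin{equation}\label{eq:alive}
m(c_k)\geq\delta K/C_*\geq C_*\xi .
\end{equation}
By parts (ii) and (iii), the frames $c_k$ with $k\geq1$ are primed, and $|v(c_{k+1})-F(v(c_k))|\leq C_*\xi$. By \eqref{eq:growth}, $|v(c_1)|\leq C_1K$ with $C_1:=2(H+3)^{T_1+2P}$. Since $F$ is Lipschitz and homogeneous,
\[
m(c_{k+1})\leq C_*\bigl(|v(c_{k+1})|+\xi\bigr)\leq C_*C_1K\sup_{|v|\leq1}|F^k(v)|+C(k)\,\eps K,
\]
where $C(k)$ depends only on $h$ and $k$. First choose $k$ and then $\eps$ such that the right-hand side is less than $\delta K/C_*$. With $T:=T_1+2P(k+4)$ this contradicts \eqref{eq:alive}, and the claim follows.

\step{2}{a drift inequality}
Start from a deterministic initial condition with $A(0)=K$. Let $\tau$ be the first integer $k\geq1$ with $A(k)\leq K/2$ or $k=T$. If $N$ is $\eps K$-regular on $(0,T]$, then $A(\tau)\leq K/2$ by Step 1, and $\tau+N((0,\tau])\leq C_2K$ by \eqref{eq:growth}, for a constant $C_2\geq1$. For $\theta>0$ put $\theta':=\theta/(4C_2)$. On the complementary event we use $A(\tau)\leq K+N((0,T])$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:likely}. For small $\theta$ and large $K$ this gives
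\[
\E\bigl[e^{\theta A(\tau)+\theta'(\tau+N((0,\tau]))}\bigr]\leq e^{3\theta K/4}+C_3\,e^{C_3\theta K-K/C_3},
\]
where $C_3$ depends on neither $\theta$ nor $K$. Fix $\theta$ small enough. Then there is $K_0$ such that the right-hand side is at most $e^{\theta K}$ for all $K>K_0$.

Iterating $\tau$ by the strong Markov property yields a nonnegative supermartingale, up to the first iterate at which $A\leq K_0$. Let $\tau^*$ be the first integer $k\geq0$ with $A(k)\leq K_0$. By Fatou's lemma,
\begin{equation}\label{eq:return}
\E\bigl[e^{\theta'(\tau^*+N((0,\tau^*]))}\bigr]\leq e^{\theta A(0)} .
\end{equation}

\step{3}{regeneration}
From a state with $A\leq K_0$, perform the following trial: wait for $p$ units of time, and then until the first integer time at which $A\leq K_0$. Call the trial a success if no point falls in the first $p$ units. This has probability at least $\exp\{-p\,\phi(HK_0)\}$, and a successful trial ends with $\Xi$ void. By Lemma~\ref{lem:likely}(a) and \eqref{eq:return}, the duration of a trial plus its number of points has an exponential moment that is bounded uniformly in the starting state. Here we take $\theta$ smaller if necessary. The number of trials up to the first success has a geometric tail.

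Let $\rho$ be the first integer $k\geq1$ at which $\Xi_k$ is void. We conclude that there is $\theta''>0$ such that
\begin{equation}\label{eq:regeneration}
\E\bigl[e^{\theta''(\rho+N((0,\rho]))}\bigr]<\infty\quad\text{for every deterministic initial condition.}
\end{equation}

We use the following standard fact \cite[Chapters 10 and 15]{meyn93}. Suppose that a Markov chain has a state $o$ with a positive holding probability, and that the return time $\rho$ to $o$ has a fixed exponential moment from every starting point. Then the chain has a unique invariant law $\pi$, which is the normalized occupation measure of an excursion from $o$. From every starting point, the chain converges to $\pi$ exponentially fast in total variation.

By \eqref{eq:regeneration} this applies to $(\Xi_k)_{k\in\N_0}$, with $o$ the void state. The image of $\pi$ under the transition kernel for a real time $t$ is again invariant for the chain, so it equals $\pi$. Hence $\pi$ defines a stationary version, and the law of every stationary version arises in this way. Starting from the void state, \eqref{eq:regeneration} gives
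\[
\E\bigl[e^{(\theta''/2)\Nstat((-p,0])}\bigr]\leq\E\bigl[\rho\,e^{(\theta''/2)N((0,\rho])}\bigr]<\infty .
\]
The total variation distance between the laws of $N(\cdot+t)|_{(0,\infty)}$ and $\Nstat|_{(0,\infty)}$ is at most the distance between the law of $\Xi_{\lfloor t\rfloor}$ and $\pi$. This gives exponential convergence for deterministic initial conditions. Convergence for random initial conditions follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simulation}(ii)]
Let $v^*$, $\eps$ and $C$ be as in Definition~\ref{def:maps}, and let $K$ be large.

\step{1}{a seed}
Start from the void initial condition. Put $c_{-1}:=P$, $c_0:=2P$ and $L:=\lceil K(1+\sum_j|v_j^*|)\rceil$. Consider the event that the points in $(0,c_0+P/4]$ are exactly the following:
\begin{itemize}
\item $L$ points in each of the intervals $c_{-1}+s_d+(1,2]$, $\ c_0+(0,1]$ and $c_0+s_d+(1,2]$;
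\item for each $j$ and each sign, $\lfloor K(\pm v_j^*)^+\rfloor$ points in $c_0+s_i+(1,2]$, where $i$ is a gate of the output block for $\pm F_j$, namely the short gate in case (E) and the long gate in case (R).
\end{itemize}
This event has positive probability, because the intensity is positive at every point of such a configuration. In case (E) this is clear. In case (R) no lag between two of the points is forbidden, the parabola is positive at the lags that occur, and the weights $w_{ij}$ between the occupied gates vanish. So $X\geq0$ at all these points.

On this event $N$ is $1$-locked at $(c_{-1},c_0)$, the frame $c_0$ is primed, $m(c_0)=L$, $A(c_0+P/4)\leq3L$ and $|v(c_0)-Kv^*|\leq1$. We condition on such a configuration.

\step{2}{the computation never stops}
Put $c_{k+1}:=c_k^+$ and $\tau_k:=c_k+P/4$. The $\tau_k$ are stopping times. Let
\[
\xi_k:=\delta K(9/5)^k,\qquad\delta:=\min\{\eps/C_*,\ 1/C_*,\ 1/(2CC_*^2)\}.
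\]
We claim that there is $C'\geq1$, independent of $K$, with the following property. If $N$ is $\xi_j$-regular on $(\tau_j,\tau_j+2P]$ for all $j<k$, then $N$ is $\xi_k$-locked at $(c_{k-1},c_k)$, the frame $c_k$ is primed, and
\begin{equation}\label{eq:induction}
C_*\xi_k\leq m(c_k)\leq A(\tau_k)\leq C'K3^k .
\end{equation}

For $k=0$ this follows from Step 1. Suppose that it holds up to $k$, and that $N$ is also $\xi_k$-regular on $(\tau_k,\tau_k+2P]$. By its first assertion, Lemma~\ref{lem:frame} applies in full. Its part (iii) shows that $(v(c_j)/K)_{j\leq k+1}$ satisfies \eqref{eq:pseudo}. Hence $K2^j/C\leq|v(c_j)|\leq CK3^j$ for $j\leq k+1$. By part (iii) again,
\[
m(c_{k+1})\geq\frac{K2^{k+1}}{CC_*}-\xi_k\geq C_*\xi_{k+1},\qquad m(c_j)\leq C_*(C+1)K3^j\quad(1\leq j\leq k+1).
\]
Parts (i) and (ii) now show that $N$ is locked at $(c_k,c_{k+1})$, that the frame $c_{k+1}$ is primed, and that $A(\tau_{k+1})\leq C_*m(c_k)$. The bounds on $m(c_k)$ do not involve $C'$, so a suitable choice of $C'$ completes the induction.

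By Lemma~\ref{lem:likely}(b) and the strong Markov property, the probability that $A(\tau_k)\leq C'K3^k$ while $N$ is not $\xi_k$-regular on $(\tau_k,\tau_k+2P]$ is at most
\[
C''\exp\Bigl\{-\frac{\xi_k^2}{C''C'K3^k}\Bigr\}=C''\exp\Bigl\{-\frac{\delta^2K}{C''C'}\Bigl(\frac{27}{25}\Bigr)^k\Bigr\},
\]
where $C''$ depends on neither $K$ nor $k$. For large $K$ these probabilities sum to less than $1/2$. With conditional probability at least $1/2$, therefore, \eqref{eq:induction} holds for all $k$. In that case every sufficiently late interval of length $2P$ contains a slot $J_d(c_k)$. Hence the event
\[
\mathcal E:=\{N((k-2P,k])\to\infty\text{ as }k\to\infty\}
\]
has a probability $q>0$ under the void initial condition.

\step{3}{arbitrary initial conditions}
If $N((k-2P,k])\leq K$, then with conditional probability at least $\exp\{-p\,\phi(HK)\}$ there is no point in $(k,k+p]$, so that $\Xi_{k+p}$ is void. Thus, for every $K$,
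\[
\P(\mathcal E\mid\F_k)\geq q\exp\{-p\,\phi(HK)\}\quad\text{on }\{N((k-2P,k])\leq K\}.
\]
On the complement of $\mathcal E$, for some $K$ this occurs for infinitely many $k$. By L\'evy's zero--one law, $\P(\mathcal E\mid\F_k)\to1_{\mathcal E}$ a.s. Hence $\P(\mathcal E)=1$. Since $N((t-p,t])\geq N((\lfloor t\rfloor-2P,\lfloor t\rfloor])$, the dynamics are transient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:undecidable}]
Apply Theorem~\ref{thm:simulation} to the map from Proposition~\ref{prop:machine}. This proves Theorem~\ref{thm:main}. A property as in the corollary holds for the resulting memory function exactly when the machine halts. It is therefore undecidable. The machines that do not halt do not form a recursively enumerable set, and hence neither do the step memory functions without a stationary version.
\end{proof}

\end{document}
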